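\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\title{On the rearrangement inequality for the $2$-plane transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baernstein and Loss conjectured that, for $1\le q\le n+1$, symmetric decreasing rearrangement increases the $L^q$ norm of the $k$-plane transform in $\R^n$. For $k=2$, which includes the Radon transform in $\R^3$, we prove this for all $1<q<2$. We also prove the reverse inequality for $0<q<1$ and an inequality for the entropy of marginals, together with equality and stability statements. For $2<q\le n+1$ we prove the conjecture for $k=2$ under a convexity assumption on the distribution function.
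\end{abstract}

\maketitle

\section{Introduction}
Many geometric functionals of a function are largest when its level sets are concentric balls. It has been an open question since 1997 whether the Lebesgue norms of the $k$-plane transform are among them.

Let $1\le k\le n-1$. Every affine $k$-plane in $\R^n$ can be written uniquely as $P=E+y$, where $E$ lies in the Grassmannian $G_{n,k}$ and $y\in E^\perp$. We give the set $\Omega_{n,k}$ of these planes the measure $dP=dy\,dE$, where $dE$ is the rotation invariant probability measure. The \textbf{$k$-plane transform} of $f$ is
\[
T_kf(P)=\int_Pf,\qquad P\in\Omega_{n,k}.
\]
Let $f\ge0$ satisfy $|\{f>t\}|<\infty$ for all $t>0$. Its \textbf{rearrangement} $f^*$ is the function for which each set $\{f^*>t\}$ is the open ball about $0$ of volume $|\{f>t\}|$.

\begin{Conj}[Baernstein and Loss \cite{BL}]\label{conj}
For $1\le q\le n+1$,
\begin{equation}\label{eq:conj}
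\int_{\Omega_{n,k}}(T_kf)^q\le\int_{\Omega_{n,k}}(T_kf^*)^q .
\end{equation}
\end{Conj}

This is the range of $q$ in which $T_k$ satisfies an $L^p\to L^q$ estimate, by the work of Oberlin and Stein \cite{OS}, Drury \cite{Drury} and Christ \cite{Christ84}. For $q=1$ the two sides of \eqref{eq:conj} are equal, and for $q=2$ it is a case of the Riesz rearrangement inequality. More generally, the following is known.

\begin{Thm}[\cite{Christ84,BL}]\label{thm:integer}
Inequality \eqref{eq:conj} holds for every integer $1\le q\le n+1$.
\end{Thm}

The case $q=n+1$ was used by Christ \cite{Christ14}, Drouot \cite{Drouot} and Flock \cite{Flock} to find the best constant and the extremizers in the endpoint estimate for $T_k$. For integer moments of sections of convex bodies, see Schneider \cite{Schneider}. The proof of Theorem~\ref{thm:integer} writes the $q$-th power as a $q$-fold integral and applies the Brascamp--Lieb--Luttinger inequality \cite{BLL}, so it gives nothing when $q$ is not an integer.

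This article concerns the case $k=2$, for which we know of no earlier result at a non-integer exponent. Our main result is the following.

\begin{Thm}\label{thm:q}
Let $k=2$ and $n\ge3$. Then \eqref{eq:conj} holds for all $1\le q\le2$, and the reverse inequality holds for all $0<q\le1$.
\end{Thm}

We do not prove Conjecture~\ref{conj} in full. Other values of $k$ are not treated, and for non-integer $q>2$ we need to assume that $f^*$ is a convex function of $|x|^2$. That result is proved in Section~\ref{large}. The rest of the article is about $q\le2$, where there is no restriction on $f$.

In Section~\ref{small} we state a more general theorem, in which $t^q$ is replaced by any convex function with concave derivative. We deduce from it Theorem~\ref{thm:q}, an entropy inequality, and a stability estimate for plane sections of sets. Section~\ref{lemma} contains some lemmas.

The main step is in Section~\ref{dirichlet}. The function $t^q$, $1<q<2$, is a superposition of functions that are quadratic up to some height $\lambda$ and linear afterwards. For each of these we bound the integral over planes by the value of an obstacle problem for the Dirichlet integral, and we show that the bound loses nothing on radial decreasing functions. The obstacle problem can be symmetrized with the P\'olya--Szeg\H{o} inequality. Symmetrization of elliptic equations and of obstacle problems is classical; see Talenti \cite{Talenti} and Bandle and Mossino \cite{BM}. The proof is completed in Section~\ref{pf}.

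\medskip

From now on $n\ge3$, $T=T_2$, $G=G_{n,2}$ and $\Omega=\Omega_{n,2}$. All functions and sets are Borel. The letter $f$ denotes a nonnegative function on $\R^n$ with $|\{f>t\}|<\infty$ for all $t>0$. For a function $g$ on $\Omega$ we put $T^*g(x)=\int_Gg(x+E)\,dE$. By Fubini's theorem, for $g,h\ge0$,
\begin{equation}\label{eq:dual}
\int_\Omega g\,Th=\int_{\R^n}h\,T^*g,\qquad\text{and in particular}\qquad\int_\Omega Th=\int_{\R^n}h.
\end{equation}
If $h(x)=F(|x|^2)$ and $P$ has distance $\sqrt s$ from the origin, polar coordinates in $P$ give
\begin{equation}\label{eq:radial}
Th(P)=\pi\int_s^\infty F(r)\,dr .
\end{equation}

\section{Rearrangement for large \texorpdfstring{$q$}{q}}\label{large}
In this section we pass from two consecutive integers to the exponents between them. The tool is a pointwise form of the $K$-functional of real interpolation (see \cite{BerghL}). No constant is lost because the optimal splitting of $Tf^*$ comes from a splitting of $f^*$ into two radial decreasing functions.

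\begin{Thm}\label{thm:large}
Suppose that $f^*(x)=F(|x|^2)$ with $F$ finite and convex on $(0,\infty)$. Then $\int_\Omega(Tf)^q\le\int_\Omega(Tf^*)^q$ for all $2\le q\le n+1$.
\end{Thm}

\begin{Rmk}
The hypothesis restricts only the distribution function of $f$, and not the shape of its level sets. It holds if $f$ is equimeasurable with a Gaussian, with $(1+|x|^2)^{-a}$ for $a>0$, or with $(1-|x|^2)_+^a$ for $a\ge1$. It does not hold for indicator functions.
\end{Rmk}

\begin{proof}
By Theorem~\ref{thm:integer} we may assume that $j<q<j+1$ for an integer $2\le j\le n$. We may also assume that $\int(Tf^*)^q<\infty$. By \eqref{eq:radial}, the nonincreasing function $V(s)=\pi\int_s^\infty F$ is then finite for all $s>0$.

Since $F$ is convex and tends to $0$ at infinity, $F(s)=\int(r-s)_+\,d\sigma(r)$ with $\sigma=F''\ge0$. Hence
\[
\sqrt{V(s)}=\sqrt{\pi/2}\;\big\|(r-s)_+\big\|_{L^2(d\sigma(r))},
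\]
which is convex in $s$ by Minkowski's inequality. Differentiating, we find that
\begin{equation}\label{eq:ratio}
F/\sqrt V\ \text{ is nonincreasing on the interval }I=\{F>0\}=\{V>0\}.
\end{equation}

For $t\ge0$ define
\[
K(t)=\min\Big\{\frac{v^{j+1}}{j+1}+\frac{w^j}{j}\ :\ v,w\ge0,\ v+w=t\Big\},
\]
and put $K(\infty)=\infty$. Since $K(t)$ is comparable to $\min(t^j,t^{j+1})$, we have
\[
\int_0^\infty K(t/\lambda)\lambda^{q-1}\,d\lambda=Ct^q,\qquad 0<C<\infty .
\]
Our assumptions on $f$ are preserved when $f$ is replaced by $f/\lambda$. So it is enough to prove
\begin{equation}\label{eq:K}
\int_\Omega K(Tf)\le\int_\Omega K(Tf^*).
\end{equation}

The minimum defining $K(t)$ is attained when $v^j=w^{j-1}$, that is, at
\[
v(t)=\tau^{j-1},\qquad w(t)=\tau^j,\qquad\text{where }t=\tau^{j-1}(1+\tau).
\]
For $t>0$,
\[
v'(t)=\frac{j-1}{j-1+j\tau},\qquad w'(t)=\frac{j\tau}{j-1+j\tau}.
\]
Thus $w'$ is increasing. We claim that $\sqrt t\,v'(t)$ is increasing as well. Its square is
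\[
(j-1)^2\,\tau^{j-2}\cdot\frac{\tau(1+\tau)}{(j-1+j\tau)^2},
\]
and the logarithmic derivative of the last factor is
\[
\frac1\tau+\frac1{\tau+1}-\frac{2}{\tau+1-1/j}>\frac2{\tau+1/2}-\frac{2}{\tau+1-1/j}\ge0.
\]

Now let
\[
F_1=v'(V)F=\big(\sqrt V\,v'(V)\big)\frac F{\sqrt V},\qquad F_2=w'(V)F
\]
on $I$, and $F_1=F_2=0$ elsewhere. By the claim and \eqref{eq:ratio}, both functions are nonnegative and nonincreasing. Since $v'+w'=1$ and $V'=-\pi F$,
\begin{equation}\label{eq:split}
F_1+F_2=F,\qquad\pi\int_s^\infty F_1=v(V(s)),\qquad\pi\int_s^\infty F_2=w(V(s)).
\end{equation}

A convex function that tends to $0$ is strictly decreasing where it is positive. Hence $F_i=\beta_i\circ F$, where $\beta_1,\beta_2$ are nondecreasing functions on $\{0\}\cup F(I)$ with $\beta_i(0)=0$ and $\beta_1(t)+\beta_2(t)=t$. As $f$ is equimeasurable with $f^*$, it takes almost all its values in this set. Put $f_i=\beta_i\circ f$. Then $f=f_1+f_2$ and $f_i^*(x)=F_i(|x|^2)$ almost everywhere. By the definition of $K$ and Theorem~\ref{thm:integer},
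\[
\int_\Omega K(Tf)\le\int_\Omega\Big(\frac{(Tf_1)^{j+1}}{j+1}+\frac{(Tf_2)^j}{j}\Big)
\le\int_\Omega\Big(\frac{(Tf_1^*)^{j+1}}{j+1}+\frac{(Tf_2^*)^j}{j}\Big).
\]
By \eqref{eq:radial} and \eqref{eq:split}, $Tf_1^*=v(Tf^*)$ and $Tf_2^*=w(Tf^*)$. So the last integral is $\int K(Tf^*)$, which proves \eqref{eq:K}.
\end{proof}

\section{Rearrangement for small \texorpdfstring{$q$}{q}}\label{small}
The argument above breaks down between $q=1$ and $q=2$. There the optimal splitting is $Tf^*=\min(Tf^*,\lambda)+(Tf^*-\lambda)_+$. The first term is the transform of $f^*$ with a central ball removed, which is not a decreasing function. Nevertheless, in this range we can treat all $f$, and a larger class of integrands.

\begin{Def}
A continuous function $\Phi\colon[0,\infty)\to\R$ with $\Phi(0)=0$ is \textbf{admissible} if it is differentiable on $(0,\infty)$ and $\Phi'$ is nondecreasing and concave there. We write $\Phi''$ for the right derivative of $\Phi'$.
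\end{Def}

\begin{Ex}\label{ex:Phi}
For $0<q\le2$, let
\[
\Phi_q(t)=\frac{t^q}{q(q-1)}\quad(q\ne1),\qquad\Phi_1(t)=t\log t .
\]
Then $\Phi_q''(t)=t^{q-2}$ is positive and nonincreasing, so $\Phi_q$ is admissible.
\end{Ex}

\begin{Thm}\label{thm:main}
Let $\Phi$ be admissible. Suppose that $0<\int f<\infty$ and $\Phi(Tf^*)\in L^1(\Omega)$. Then the positive part of $\Phi(Tf)$ is integrable, and the deficit
\[
\mathcal D=\int_\Omega\Phi(Tf^*)-\int_\Omega\Phi(Tf)
\]
has the following properties.
\begin{enumerate}[(a)]
\item $\mathcal D\ge0$.
\item If $M=\sup Tf^*<\infty$, then $\mathcal D\ge\frac12\Phi''(M)\big(\|Tf^*\|_2^2-\|Tf\|_2^2\big)$.
\item If $\Phi''>0$ everywhere and $Tf^*\in L^2(\Omega)$, then $\mathcal D=0$ if and only if $f$ agrees almost everywhere with a translate of $f^*$.
\end{enumerate}
\end{Thm}

We postpone the proof to Section~\ref{pf} and first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{thm:q}]
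The case $q=1$ follows from \eqref{eq:dual}. Let $q\ne1$ and $f_N=\min((f-1/N)_+,N)$. Then $Tf_N^*$ is bounded and vanishes outside a set of finite measure. So Theorem~\ref{thm:main}(a) applies to $f_N$ and $\Phi_q$, unless $f_N=0$ almost everywhere. The factor $q(q-1)$ is positive for $q>1$ and negative for $q<1$, which gives the two asserted inequalities for $f_N$. Since $f_N\uparrow f$ and $f_N^*\uparrow f^*$, the theorem follows by monotone convergence.
\end{proof}

For a random vector $Y$ with density $\rho$, let $h(Y)=-\int\rho\log\rho$ be its entropy. Let $\Pi_{E^\perp}$ be the orthogonal projection onto $E^\perp$.

\begin{Cor}\label{cor:entropy}
Let $X$ and $X^*$ be random vectors in $\R^n$ with densities $f$ and $f^*$. If $h(X_1^*,\dots,X_{n-2}^*)$ is finite, then
\[
\int_Gh(\Pi_{E^\perp}X)\,dE\ \ge\ h(X_1^*,\dots,X_{n-2}^*).
\]
In particular, in $\R^3$ rearrangement decreases the mean entropy of the one-dimensional marginals.
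\end{Cor}
\begin{proof}
The density of $\Pi_{E^\perp}X$ is $y\mapsto Tf(E+y)$. Apply Theorem~\ref{thm:main}(a) to $\Phi_1$.
\end{proof}

For the effect of rearrangement on the entropy of independent sums, see Wang and Madiman \cite{WM}.

Next we consider sets. Let $B$ be the unit ball. For $A\subset\R^n$ with $|A|=|B|$, let $\alpha(A)=\min_x|A\,\triangle\,(B+x)|$. We write $|A\cap P|$ for the area of a plane section.

\begin{Cor}\label{cor:sets}
There is $c_n>0$ such that, for all $0<q\le2$ and all $A\subset\R^n$ with $|A|=|B|$,
\begin{equation}\label{eq:stab}
\int_\Omega\Phi_q(|B\cap P|)\,dP-\int_\Omega\Phi_q(|A\cap P|)\,dP\ \ge\ c_n\,\alpha(A)^2 .
\end{equation}
\end{Cor}
\begin{proof}
Fusco and Pratelli \cite{FP} proved that, for $1<\gamma<n$ and $|A|=|B|$,
\[
\int_B\int_B|x-y|^{\gamma-n}\,dx\,dy-\int_A\int_A|x-y|^{\gamma-n}\,dx\,dy\ge c(n,\gamma)\,\alpha(A)^2
\]
with $c(n,\gamma)>0$. (The case $n=3$, $\gamma=2$ is due to Burchard and Chambers \cite{BC}.) For $\gamma=2$ the left side is a constant multiple of $\|T1_B\|_2^2-\|T1_A\|_2^2$, by Lemma~\ref{lem:energy} below. Now apply Theorem~\ref{thm:main}(b) to $f=1_A$. Here $M=\pi$ and $\Phi_q''(M)=\pi^{q-2}\ge\pi^{-2}$.
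\end{proof}

\begin{Ex}
The exponent $2$ in \eqref{eq:stab} cannot be lowered. Let $A=L^{-1}B$ with $L=\operatorname{diag}(e^\varepsilon,e^{-\varepsilon},1,\dots,1)$, and let $J_E$ be the factor by which $L$ multiplies areas in $E$. Since $\det L=1$, a change of variables gives
\[
\int_\Omega|A\cap P|^q\,dP=\int_GJ_E^{1-q}\,dE\cdot\int_\Omega|B\cap P|^q\,dP .
\]
This is a smooth function of $(q,\varepsilon)$, even in $\varepsilon$. So for fixed $q$ the left side of \eqref{eq:stab} is $O(\varepsilon^2)$, while $\alpha(A)$ is comparable to $|\varepsilon|$.
\end{Ex}

\begin{Ex}
Convexity of $\Phi$ alone is not enough in Theorem~\ref{thm:main}. Let $A=[0,1]^{n-1}\times[0,\varepsilon]$. The planes that meet $A$ in area at least $1/2$ have measure at least $c\varepsilon^3$. On the other hand $\int(T1_A^*)^q=C\varepsilon^{(2q+n-2)/n}$. So (a) fails for $\Phi(t)=t^q$ when $q>n+1$ and $\varepsilon$ is small.
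\end{Ex}

\section{Lemmas}\label{lemma}
For $0<\lambda\le\infty$ and $t\ge0$, let
\[
H_\lambda(t)=\int_0^t\min(u,\lambda)\,du .
\]
This is Huber's function from robust statistics \cite{Huber}. We have $H_\lambda(t)\le\lambda t$, and $H_\lambda(t)\uparrow H_\infty(t)=t^2/2$ as $\lambda\to\infty$. For finite $\lambda$,
\begin{equation}\label{eq:H}
H_\lambda(t)=t\min(t,\lambda)-\tfrac12\min(t,\lambda)^2=\lambda(t-\lambda)_++\tfrac12\min(t,\lambda)^2 .
\end{equation}

\begin{Lem}\label{lem:rep}
Let $\Phi$ be admissible, and let $\nu$ be the measure on $(0,\infty]$ with $\nu((t,\infty])=\Phi''(t)$ for all $t>0$. Then there is $a\in\R$ such that $\Phi(t)=at+\Psi_+(t)-\Psi_-(t)$, where
\[
\Psi_+(t)=\int_{(1,\infty]}H_\lambda(t)\,d\nu(\lambda),\qquad
\Psi_-(t)=\int_{(0,1]}\big(\lambda t-H_\lambda(t)\big)\,d\nu(\lambda).
\]
Moreover $0\le\Psi_\pm(t)\le C(t+|\Phi(t)|)$, with $C$ depending only on $\Phi$.
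\end{Lem}
\begin{proof}
The measure $\nu$ exists because $\Phi''$ is nonnegative, nonincreasing and right continuous. By Fubini's theorem, for $t>0$,
\[
\Phi'(t)-\Phi'(1)=\int_1^t\nu((u,\infty])\,du=\int\big(\min(t,\lambda)-\min(1,\lambda)\big)\,d\nu(\lambda).
\]
With $a=\Phi'(1)-\Phi''(1)$, this becomes
\[
\Phi'(t)=a+\int_{(1,\infty]}\min(t,\lambda)\,d\nu(\lambda)-\int_{(0,1]}\big(\lambda-\min(t,\lambda)\big)\,d\nu(\lambda).
\]
Integrate over $[\varepsilon,t]$ and let $\varepsilon\to0$. Since $\Psi_+(t)\le\Phi''(1)t^2/2$ and $\Phi(\varepsilon)\to0$, monotone convergence shows that $\Psi_-(t)$ is finite and gives the formula for $\Phi$.

For $t\le1$ we have $\Psi_+(t)\le\Phi''(1)t$. For $t\ge1$ we have $\Psi_-(t)=\Psi_-(1)\le\Psi_-(1)t$. In each case the formula for $\Phi$ then bounds the other of the two functions.
\end{proof}

Let $N(x)=\big((n-2)|\mathbb S^{n-1}|\big)^{-1}|x|^{2-n}$ be the fundamental solution of $-\Delta$, and put
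\[
\En(h)=\int_{\R^n}\int_{\R^n}h(x)h(y)N(x-y)\,dx\,dy,\qquad\kappa=2\pi(n-2).
\]
The next lemma is a classical formula of Blaschke--Petkantschin type. We include the proof to fix the constant.

\begin{Lem}\label{lem:energy}
If $h\ge0$, or if $h$ is real, bounded and compactly supported, then $\|Th\|_2^2=\kappa\,\En(h)$.
\end{Lem}
\begin{proof}
A uniformly distributed unit vector in a uniformly distributed $E\in G$ is uniformly distributed on $\mathbb S^{n-1}$. So polar coordinates in $E$ give
\[
T^*Th(x)=\frac{2\pi}{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}\int_0^\infty h(x+r\omega)\,r\,dr\,d\omega=\kappa\,(N*h)(x).
\]
Now use \eqref{eq:dual}. In the second case all the integrals converge absolutely.
\end{proof}

Let $\dot H^1$ be the space of $U\in L^{2n/(n-2)}(\R^n)$ with $\nabla U\in L^2$. Recall that $C_c^\infty$ is dense in it.

\begin{Lem}\label{lem:CS}\hfill
\begin{enumerate}[(a)]
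\item If $Z\in C_c^\infty(\R^n;\R^n)$, then $\En(\dv Z)\le\|Z\|_2^2$.
\item If $h\ge0$, $\En(h)<\infty$ and $0\le U\in\dot H^1$, then $\int hU\le\En(h)^{1/2}\|\nabla U\|_2$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $h$ bounded and compactly supported we have $\En(h)=\int|\hat h(\xi)|^2|2\pi\xi|^{-2}d\xi$. This gives (a). By Plancherel's theorem and the Cauchy--Schwarz inequality, it also gives $|\int hU|\le\En(h)^{1/2}\|\nabla U\|_2$ for such $h$ and all $U\in C_c^\infty$, hence for all $U\in\dot H^1$. Part (b) follows by monotone convergence in $h$.
\end{proof}

\section{The \texorpdfstring{$2$}{2}-plane transform and the Dirichlet integral}\label{dirichlet}
In this section we prove the rearrangement inequality for the functions $H_\lambda$. We use three standard facts, which can be found in \cite[Theorems 3.4 and 4.3, Lemma 7.17]{LL}.
\begin{enumerate}[(i)]
\item (Hardy--Littlewood) $\int fU\le\int f^*U^*$ for nonnegative $f$ and $U$.
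\item (Hardy--Littlewood--Sobolev) $\En(h)\le C_n\|h\|_{2n/(n+2)}^2$.
\item (P\'olya--Szeg\H{o}) If $0\le U\in\dot H^1$, then $U^*\in\dot H^1$ and $\|\nabla U^*\|_2\le\|\nabla U\|_2$.
\end{enumerate}

\begin{Lem}\label{lem:adjoint}
If $0\le g\in L^2(\Omega)$, then $T^*g\in\dot H^1$ and $\|\nabla T^*g\|_2^2\le\kappa\|g\|_2^2$.
\end{Lem}
\begin{proof}
Let $U=T^*g$. By \eqref{eq:dual} and Lemma~\ref{lem:energy}, for $h\ge0$,
\begin{equation}\label{eq:pairing}
\Big|\int hU\Big|=\Big|\int_\Omega g\,Th\Big|\le\kappa^{1/2}\|g\|_2\,\En(h)^{1/2}.
\end{equation}
By (ii) and duality, $U\in L^{2n/(n-2)}$. In particular, if $h$ is real, bounded and compactly supported, then both integrals in \eqref{eq:pairing} converge absolutely, and \eqref{eq:pairing} holds for $h$ too. Taking $h=\dv Z$ and using Lemma~\ref{lem:CS}(a), we get
\[
\Big|\int U\dv Z\Big|\le\kappa^{1/2}\|g\|_2\|Z\|_2\qquad\text{for all }Z\in C_c^\infty(\R^n;\R^n),
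\]
which is the claim.
\end{proof}

For integrable $f$ and $0<\lambda<\infty$, consider the obstacle problem
\[
J_\lambda(f)=\sup\Big\{\int fU-\frac1{2\kappa}\int|\nabla U|^2\ :\ U\in\dot H^1,\ 0\le U\le\lambda\Big\}.
\]

\begin{Prop}\label{prop:key}
If $f$ is integrable and $0<\lambda<\infty$, then
\[
\int_\Omega H_\lambda(Tf)\ \le\ J_\lambda(f)\ \le\ J_\lambda(f^*)\ =\ \int_\Omega H_\lambda(Tf^*).
\]
\end{Prop}
\begin{proof}
Let $g=\min(Tf,\lambda)$ and $U=T^*g$. By \eqref{eq:dual}, $\|g\|_2^2\le\lambda\int f<\infty$, so $U\in\dot H^1$ by Lemma~\ref{lem:adjoint}. Since $T^*$ is an average, $0\le U\le\lambda$. By \eqref{eq:H}, \eqref{eq:dual} and Lemma~\ref{lem:adjoint},
\[
\int_\Omega H_\lambda(Tf)=\int_\Omega g\,Tf-\frac12\|g\|_2^2\le\int fU-\frac1{2\kappa}\|\nabla U\|_2^2\le J_\lambda(f).
\]
This is the first inequality.

If $U$ competes in the definition of $J_\lambda$, then so does $U^*$, and the second inequality follows from (i) and (iii).

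In view of the first inequality, applied to $f^*$, it remains to show that $J_\lambda(f^*)\le\int H_\lambda(Tf^*)$. Write $f^*(x)=F(|x|^2)$ and $V(s)=\pi\int_s^\infty F$. Since $f^*$ is integrable and $n\ge3$, the function $V$ is finite, continuous and nonincreasing on $(0,\infty)$, and it tends to $0$ at infinity. Let
\[
s_\lambda=\inf\{s>0:V(s)\le\lambda\},\qquad\chi=f^*\,1_{\{|x|^2>s_\lambda\}} .
\]
If $s_\lambda>0$, then $V(s_\lambda)=\lambda$. So by \eqref{eq:radial}, on a plane at distance $\sqrt s>0$ from the origin,
\[
T\chi=V(\max(s,s_\lambda))=\min(V(s),\lambda).
\]
In other words, almost everywhere on $\Omega$,
\begin{equation}\label{eq:shell}
T\chi=\min(Tf^*,\lambda),\qquad T(f^*-\chi)=(Tf^*-\lambda)_+ .
\end{equation}
In particular $\kappa\En(\chi)=\|T\chi\|_2^2\le\lambda\int f<\infty$.

Now let $U\in\dot H^1$ with $0\le U\le\lambda$. Since $f^*-\chi\ge0$, Lemma~\ref{lem:CS}(b) gives
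\begin{align*}
\int f^*U&\le\lambda\int(f^*-\chi)+\En(\chi)^{1/2}\|\nabla U\|_2\\
&\le\lambda\int(f^*-\chi)+\frac\kappa2\En(\chi)+\frac1{2\kappa}\|\nabla U\|_2^2 .
\end{align*}
Taking the supremum over $U$, and using \eqref{eq:dual}, \eqref{eq:shell} and \eqref{eq:H}, we obtain
\[
J_\lambda(f^*)\le\lambda\int_\Omega(Tf^*-\lambda)_++\frac12\int_\Omega\min(Tf^*,\lambda)^2=\int_\Omega H_\lambda(Tf^*).\qedhere
\]
\end{proof}

\begin{Rmk}
The value $k=2$ was used twice. The inverse of $T_k^*T_k$ is a multiple of $(-\Delta)^{k/2}$, and we needed the P\'olya--Szeg\H{o} inequality for its quadratic form. We also needed $(T_kf^*-\lambda)_+$ to be the transform of a nonnegative function. Neither is available for large $k$.
\end{Rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{pf}
For $0<\lambda<\infty$ put
\[
D(\lambda)=\int_\Omega H_\lambda(Tf^*)-\int_\Omega H_\lambda(Tf).
\]
Both integrals are at most $\lambda\int f$, and $D(\lambda)\ge0$ by Proposition~\ref{prop:key}. Letting $\lambda\to\infty$, we get $\|Tf\|_2\le\|Tf^*\|_2$. If $Tf^*\in L^2$, then by monotone convergence
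\begin{equation}\label{eq:Dinfty}
D(\infty):=\tfrac12\big(\|Tf^*\|_2^2-\|Tf\|_2^2\big)=\lim_{\lambda\to\infty}D(\lambda).
\end{equation}

Let $\nu$, $a$ and $\Psi_\pm$ be as in Lemma~\ref{lem:rep}. By that lemma and our hypotheses, $\Psi_\pm(Tf^*)\in L^1(\Omega)$. In particular, if $\nu(\{\infty\})>0$ then $Tf^*\in L^2$, so $D$ is defined $\nu$-almost everywhere. By \eqref{eq:dual} we have $\int Tf=\int Tf^*<\infty$. Tonelli's theorem therefore gives
\begin{align*}
\int_\Omega\Psi_+(Tf^*)&=\int_\Omega\Psi_+(Tf)+\int_{(1,\infty]}D\,d\nu,\\
\int_\Omega\Psi_-(Tf)&=\int_\Omega\Psi_-(Tf^*)+\int_{(0,1]}D\,d\nu .
\end{align*}
The first line shows that $\Psi_+(Tf)$ is integrable, and hence so is the positive part of $\Phi(Tf)$. The two lines together give
\begin{equation}\label{eq:deficit}
\mathcal D=\int_{(0,\infty]}D(\lambda)\,d\nu(\lambda)\in[0,\infty].
\end{equation}
This proves (a).

Suppose that $M<\infty$. Then $Tf^*\in L^1\cap L^\infty\subset L^2$. For $\lambda>M$ we have $H_\lambda(Tf^*)=(Tf^*)^2/2$ and $H_\lambda(Tf)\le(Tf)^2/2$, so $D(\lambda)\ge D(\infty)$. By \eqref{eq:deficit},
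\[
\mathcal D\ge\nu((M,\infty])\,D(\infty)=\Phi''(M)\,D(\infty),
\]
which is (b).

Finally, suppose that the hypotheses of (c) hold and that $\mathcal D=0$. By \eqref{eq:deficit}, $D=0$ $\nu$-almost everywhere. Since $\nu((t,\infty])=\Phi''(t)>0$, the function $D$ has a zero in $(t,\infty]$ for every $t$. By \eqref{eq:Dinfty} it follows that $D(\infty)=0$, and by Lemma~\ref{lem:energy},
\[
\En(f)=\En(f^*)<\infty .
\]
Lieb's strict rearrangement inequality \cite[Theorem 3.9]{LL} states that, for a strictly decreasing radial kernel such as $N$, this equality forces $f$ to be a translate of $f^*$. The converse holds because $dP$ is translation invariant. This proves (c).\qed

\end{document}
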